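\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\pol}{\operatorname{Pol}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\SET}{\mathcal{SET}}
\DeclareMathAlphabet\mathbfcal{OMS}{cmsy}{b}{n}
\newcommand{\LL}{\mathbfcal{L}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\mI}{\mathbb{I}}
\newcommand{\mX}{\mathbb{X}}
\newcommand{\mY}{\mathbb{Y}}
\newcommand{\mZ}{\mathbb{Z}}

\begin{document}

\title{A short proof that Taylor is prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodor, Gyenizse, Mar\'oti and Z\'adori proved that the Taylor varieties determine a prime filter in the lattice of interpretability types. We give a short proof of their theorem, in which substitutions of variables in a free algebra replace the combinatorics of digraphs.
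\end{abstract}

\maketitle

\section{Introduction}

We begin with the notions needed to state the theorem. All operations have positive arity, a constant being treated as a constant unary operation. The term operations of the free algebra of countably infinite rank in a variety $\var V$ form the {\em clone of} $\var V$. An arity preserving map between clones is a {\em clone homomorphism} if it respects projections and composition. We say that $\var V$ {\em interprets in} $\var W$ when the clone of $\var V$ has a homomorphism to that of $\var W$. Identifying the varieties that interpret in each other gives the {\em lattice $\LL$ of interpretability types} of Garcia and Taylor \cite{GT}. The join of the types of $\var V$ and $\var W$ is represented by the variety $\var V\vee\var W$ whose members are the sets equipped with both a $\var V$-algebra structure and a $\var W$-algebra structure, in disjoint signatures.

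A proper filter of $\LL$ is {\em prime} if its complement is closed under binary joins. Garcia and Taylor asked which of the classical Maltsev conditions define prime filters. For congruence permutability, a positive answer was given by Gyenizse, Mar\'oti and Z\'adori in \cite{GMZ}. Together with Bodor, they then proved primeness for Taylor varieties in \cite{BGMZ}, and extended their method to Hobby--McKenzie varieties in \cite{BGMZ2}. Our subject is the theorem on Taylor varieties, for which the proof in \cite{BGMZ} is the only one known to us.

An operation or a term $p$ is {\em idempotent} if it satisfies $p(x,\dots,x)=x$. The idempotent terms of $\var V$, with the identities that hold between them in $\var V$, define the {\em full idempotent reduct} $\var V_{\Id}$. We write $\SET$ for the variety of sets. A variety is {\em Taylor} if it satisfies some idempotent Maltsev condition that fails in $\SET$. The types of these varieties form a filter of $\LL$, which is even principal by a theorem of Ol\v s\'ak \cite{O}. An idempotent $n$-ary operation or term $p$ is called {\em Taylor} if for every $i\leq n$ it satisfies an identity
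\[
p(y_1,\dots,y_n)=p(z_1,\dots,z_n)
\]
in two variables, where $y_i$ and $z_i$ are different variables. The only outside result in our proof is the following classical one, see Section 5 of \cite{T}.

\begin{theorem}[Taylor]\label{taylor}
For a variety $\var V$, the following conditions are equivalent.
\begin{enumerate}
\item $\var V$ is Taylor.
\item There is no interpretation of $\var V_{\Id}$ in $\SET$.
\item $\var V$ has a Taylor term.
\end{enumerate}
\end{theorem}

We shall prove that the join of two arbitrary non-Taylor varieties is non-Taylor. The plan comes from \cite{BGMZ}: one looks for a relational structure that has no Taylor polymorphism and is compatible in both varieties. So does the shape of the construction. One splits a free algebra according to unary terms, uses homomorphisms from the pieces as coordinates in a disjoint union of powers, and makes the result independent of the variety by passing to large cardinals.

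Two changes make the proof short. First, the coordinates in \cite{BGMZ} are homomorphisms to the reflexive directed triangle, while ours are maps that select a variable from each term and commute with substitutions. This removes the analysis of the homomorphic images of powers of the triangle, the quotient of the free algebra, and the extension of polymorphisms from that quotient (Lemmas 2.1, 4.1 and most of the proof of Lemma 4.2 in \cite{BGMZ}). Their place is taken by Lemma \ref{one} below, which is proved by making three substitutions. Second, our construction accepts any relational structure as the base of the powers, so we can choose a base that it reproduces up to isomorphism. This removes the primitive positive construction and the analysis of its components in Corollary 4.3 of \cite{BGMZ}.

Section 2 contains two elementary facts on the structures that we use. In Section 3, we characterize the non-Taylor varieties by these structures and deduce the theorem.

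\section{Two facts on powers of relational structures}

Relational structures are written in blackboard bold, algebras in bold, and their base sets in italics. Structures are non-empty and may have any number of relations, each of positive finite arity. The operations that preserve all relations of $\mB$ are its {\em polymorphisms}, and they form the clone $\pol(\mB)$. A structure $\mB$ is {\em compatible in} $\var V$ if some algebra in $\var V$ has base set $B$ and basic operations in $\pol(\mB)$. Equivalently, the clone of $\var V$ has a homomorphism to $\pol(\mB)$.

The relations of a power $\mB^H$ are defined coordinatewise. We write $+$ and $\dot\bigcup$ for disjoint union, and $\lambda\mB$ for the disjoint union of $\lambda$ copies of $\mB$. In any signature, $\mI$ is the one-element structure with all relations non-empty, so $\mB^\emptyset\cong\mI$. For a structure $\mB$ and an infinite cardinal $\kappa$, let
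\[
\mB[\kappa]=(\mB+\mB+\mI+\mI)^\kappa .
\]

\begin{lemma}\label{absorb}
Let $\mY=\mB[\kappa]$. If $T$ and $H_t$, $t\in T$, are sets of size at most $\kappa$ and some $H_t$ is non-empty, then $\dot\bigcup_{t\in T}\mY^{H_t}\cong\mY$.
\end{lemma}

\begin{proof}
If $H_t\neq\emptyset$, then $|\kappa\times H_t|=\kappa$, so $\mY^{H_t}\cong\mY$. Hence the union is isomorphic to $\lambda\mY+\mu\mI$ for some cardinals $1\leq\lambda\leq\kappa$ and $\mu\leq\kappa$.

We expand the power that defines $\mY$ by choosing one of the four summands in each coordinate. For each $S\subseteq\kappa$, there are $2^\kappa$ choices that take a copy of $\mB$ exactly in the coordinates from $S$. Thus
\begin{equation}\label{expand}
\mY\cong\dot\bigcup_{S\subseteq\kappa}2^\kappa\,\mB^S .
\end{equation}
Since $\lambda\cdot2^\kappa=2^\kappa$, we get $\lambda\mY\cong\mY$. Since $S=\emptyset$ contributes $2^\kappa\mI$, we also get $\mY+\mu\mI\cong\mY$.
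\end{proof}

Let $X=\{x_1,x_2,\dots\}$ be a countably infinite set of variables. A {\em substitution} is any map $\sigma\colon X\to X$. Let $\mX$ be the structure on $X$ that has one binary relation for each substitution, namely its graph.

\begin{lemma}\label{notaylor}
For any infinite cardinal $\kappa$, $\mX[\kappa]$ has no Taylor polymorphism.
\end{lemma}

\begin{proof}
Let $\mZ=\mX+\mX+\mI+\mI$, and suppose that $\mZ^\kappa$ has an $n$-ary Taylor polymorphism. By applying it to constant $\kappa$-tuples and reading off a fixed coordinate, we obtain a Taylor polymorphism $p$ of $\mZ$.

Let each substitution act on $Z$ by acting within both copies of $X$ and fixing the other two points. The relations of $\mZ$ are the graphs of these maps, so $p$ commutes with them. We identify $X$ with its first copy in $Z$ and put $w=p(x_1,\dots,x_n)$. Then
\begin{equation}\label{proj}
p(\sigma x_1,\dots,\sigma x_n)=\sigma w\quad\text{for every substitution }\sigma .
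\end{equation}
For a constant $\sigma$, idempotence gives $\sigma w\in X$, and so $w\in X$. For a retraction $\sigma$ of $X$ onto $\{x_1,\dots,x_n\}$, we get $w=\sigma w$, and so $w=x_i$ for some $i\leq n$. Now \eqref{proj} says that $p$ is the $i$-th projection on $X$, which contradicts the $i$-th Taylor identity.
\end{proof}

\section{A characterization of non-Taylor varieties}

In the next two lemmas, $\var V$ is a non-Taylor variety. In particular, it does not satisfy $x=y$. Let $\alg F$ be its free algebra freely generated by $X$. Every substitution extends uniquely to an endomorphism of $\alg F$, which we denote by the same letter. Let $\varepsilon_j$ be the constant substitution with value $x_j$, and put
\[
T=\varepsilon_1(F),\qquad F_t=\{u\in F\colon \varepsilon_1u=t\}\quad(t\in T).
\]
So $T$ consists of the terms in the single variable $x_1$, and $F_t$ of the terms that become $t$ when all variables are set equal to $x_1$. Since $\varepsilon_1\sigma=\varepsilon_1$ for every substitution $\sigma$, the set $F_t$ contains $t$ and is closed under substitutions. Since $\varepsilon_1$ is an endomorphism, $T$ is closed under every term operation $f$ of $\alg F$, and
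\begin{equation}\label{blocks}
f(F_{t_1}\times\dots\times F_{t_n})\subseteq F_{f(t_1,\dots,t_n)} .
\end{equation}

A {\em selector on} $F_t$ is a map $h\colon F_t\to X$ such that $h(\sigma u)=\sigma h(u)$ for all $u\in F_t$ and all substitutions $\sigma$. Let $H_t$ be the set of selectors on $F_t$. This set may be empty.

The following lemma is our counterpart of Claim 4 in the proof of Lemma 4.2 in \cite{BGMZ}. In the language of minions, selectors are homomorphisms to the minion of projections, and the lemma is a factorization form of the known fact that this minion is meet-prime, see Corollary 7.7.5 in Juhrich \cite{J}.

\begin{lemma}\label{one}
Let $t_1,\dots,t_n\in T$, and let $g\colon F_{t_1}\times\dots\times F_{t_n}\to X$ satisfy
\[
g(\sigma u_1,\dots,\sigma u_n)=\sigma g(u_1,\dots,u_n)
\]
for all substitutions $\sigma$ and all $u_j\in F_{t_j}$. Then there is a unique pair $(i,k)$ with $1\leq i\leq n$ and $k\in H_{t_i}$ such that $g(u_1,\dots,u_n)=k(u_i)$ for all $u_j\in F_{t_j}$.
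\end{lemma}

\begin{proof}
We partition $X$ into infinite sets $X_1,\dots,X_n$ and fix bijections $\beta_j\colon X\to X_j$, regarded as substitutions. Given $u_j\in F_{t_j}$, $1\leq j\leq n$, we make their variables disjoint and consider
\[
y=g(\beta_1u_1,\dots,\beta_nu_n).
\]
Let $\gamma$ be the substitution that collapses each $X_j$ to $x_j$. Then $\gamma\beta_j=\varepsilon_j=\varepsilon_j\varepsilon_1$, so $\gamma y=g(\varepsilon_1t_1,\dots,\varepsilon_nt_n)$. This value does not depend on the $u_j$, hence neither does the index $i$ for which $y\in X_i$.

Let $\rho$ be the substitution that agrees with $\beta_j^{-1}$ on $X_j$ for every $j$. Let $\tau$ agree with $\rho$ on $X_i$ and send all other variables to $x_1$. As $y\in X_i$, we have
\[
g(u_1,\dots,u_n)=\rho y=\tau y=g(t_1,\dots,t_{i-1},u_i,t_{i+1},\dots,t_n).
\]
Thus $g(u_1,\dots,u_n)=k(u_i)$ for a map $k\colon F_{t_i}\to X$. It is a selector, because $k(\sigma u_i)=g(\sigma u_1,\dots,\sigma u_n)=\sigma k(u_i)$.

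No selector is constant, since no variable is fixed by all substitutions. So in any such representation, $i$ is the only coordinate on which $g$ depends. This determines $i$, and then $k$.
\end{proof}

\begin{lemma}\label{construct}
The set $H_{x_1}$ is non-empty, and for every relational structure $\mY$, the structure $\mG=\dot\bigcup_{t\in T}\mY^{H_t}$ is compatible in $\var V$.
\end{lemma}

\begin{proof}
By Theorem \ref{taylor}, there is an interpretation of $\var V_{\Id}$ in $\SET$. It sends each idempotent term $p$ to a projection, say to the coordinate $i(p)$. The elements of $F_{x_1}$ are the $p(y_1,\dots,y_m)$ where $p$ is idempotent and $y_1,\dots,y_m\in X$. The map $p(y_1,\dots,y_m)\mapsto y_{i(p)}$ is well defined, because an equality between two such expressions is an identity of $\var V_{\Id}$ and is preserved by the interpretation. This map commutes with substitutions, so it belongs to $H_{x_1}$.

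We write the elements of $G$ as pairs $(t,a)$ where $t\in T$ and $a\colon H_t\to Y$. Let $f$ be an $n$-ary term operation of $\alg F$, let $\bar t=(t_1,\dots,t_n)\in T^n$, and let $h\in H_{f(\bar t)}$. By \eqref{blocks}, the map $h\circ f$ is defined on $F_{t_1}\times\dots\times F_{t_n}$, and it commutes with substitutions because both $h$ and $f$ do. So Lemma \ref{one} gives a unique pair $(i,k)$ with $k\in H_{t_i}$ such that
\[
h(f(\bar u))=k(u_i)\quad\text{for all }\bar u\in F_{t_1}\times\dots\times F_{t_n}.
\]
We call $(i,k)$ the {\em source} of $(f,\bar t,h)$, and define an operation $f^*$ on $G$ by
\[
f^*((t_1,a_1),\dots,(t_n,a_n))=(f(\bar t),a),
\]
where for each $h\in H_{f(\bar t)}$ we put $a(h)=a_i(k)$ with $(i,k)$ the source of $(f,\bar t,h)$. We check that $f\mapsto f^*$ is a clone homomorphism to $\pol(\mG)$.

{\em Relations.} The operation $f^*$ maps $Y^{H_{t_1}}\times\dots\times Y^{H_{t_n}}$ into a single summand of $\mG$, and on this set each coordinate of its value is a fixed coordinate of a fixed argument. Every tuple in a relation of $\mG$ lies within one summand, where the relation is defined coordinatewise. Hence $f^*\in\pol(\mG)$.

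{\em Projections.} If $f$ is the $i$-th projection, then the source of $(f,\bar t,h)$ is $(i,h)$. So $f^*$ is the $i$-th projection as well.

{\em Composition.} Let $f=p(q_1,\dots,q_m)$ where the $q_j$ are $n$-ary. We take a tuple $e=((t_1,a_1),\dots,(t_n,a_n))$ in $G^n$ and write $q_j^*(e)=(s_j,b_j)$. The elements $f^*(e)$ and $p^*(q_1^*(e),\dots,q_m^*(e))$ have the same first entry $f(\bar t)=p(\bar s)$. For $h\in H_{f(\bar t)}$, let $(j,k)$ be the source of $(p,\bar s,h)$, and $(i,\ell)$ the source of $(q_j,\bar t,k)$. Then
\[
h(f(\bar u))=k(q_j(\bar u))=\ell(u_i)\quad\text{for all }\bar u\in F_{t_1}\times\dots\times F_{t_n},
\]
so by uniqueness, $(i,\ell)$ is the source of $(f,\bar t,h)$. Therefore the second entries of our two elements take the values $a_i(\ell)$ and $b_j(k)$ at $h$, respectively. These are equal by the definition of $q_j^*$.
\end{proof}

Together with the two facts of Section 2, this gives the characterization we need.

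\begin{corollary}\label{char}
For a variety $\var V$, the following conditions are equivalent.
\begin{enumerate}
\item $\var V$ is non-Taylor.
\item For all sufficiently large cardinals $\kappa$ and all relational structures $\mB$, the structure $\mB[\kappa]$ is compatible in $\var V$.
\item For some infinite cardinal $\kappa$, the structure $\mX[\kappa]$ is compatible in $\var V$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1), and let $\kappa$ be any infinite cardinal that bounds the sizes of $T$ and of all the $H_t$. For $\mY=\mB[\kappa]$, the structure $\dot\bigcup_{t\in T}\mY^{H_t}$ is compatible in $\var V$ by Lemma \ref{construct} and isomorphic to $\mY$ by Lemma \ref{absorb}. This proves (2), of which (3) is a special case. If (3) holds, then a Taylor term of $\var V$ would induce a Taylor polymorphism of $\mX[\kappa]$. So (1) follows from Lemma \ref{notaylor} and Theorem \ref{taylor}.
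\end{proof}

\begin{theorem}[Bodor, Gyenizse, Mar\'oti and Z\'adori]
The interpretability types of the Taylor varieties form a prime filter of $\LL$.
\end{theorem}

\begin{proof}
The filter is proper, as $\SET$ is non-Taylor. Let $\var V$ and $\var W$ be non-Taylor. By Corollary \ref{char}, for a sufficiently large $\kappa$, the base set of $\mX[\kappa]$ carries both a $\var V$-algebra and a $\var W$-algebra whose operations are polymorphisms of $\mX[\kappa]$. Together they form an algebra in $\var V\vee\var W$. So $\var V\vee\var W$ satisfies condition (3) of the corollary, and is non-Taylor.
\end{proof}

We close by noting that the compatible digraphs found in \cite{BGMZ} are also obtained in this way. Let $\mC$ be the reflexive directed triangle. Collecting the subsets of equal size in \eqref{expand} gives $\mC[\kappa]\cong\dot\bigcup_{\lambda\leq\kappa}2^\kappa\mC^\lambda$, where $\lambda$ ranges over cardinals. So the digraph in Corollary 4.3 of \cite{BGMZ} is the $\kappa$-th power of an eight-element digraph, and its compatibility in a non-Taylor variety is the case $\mB=\mC$ of Corollary \ref{char}.

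Likewise, the case $\mY=\mC$ of Lemma \ref{construct} gives a compatible digraph as in Lemma 4.2 of \cite{BGMZ}, and it is finite when $\var V$ is locally finite. Indeed, if two selectors differ at $u$, then they differ at $\sigma u$ for any $\sigma\colon X\to\{x_1,x_2\}$ that separates their values at $u$. Hence a selector on $F_t$ is determined by its values on the terms in $x_1$ and $x_2$. These values lie in $\{x_1,x_2\}$, since they are fixed by a retraction of $X$ onto this set. So $T$ and all the $H_t$ are finite whenever the two-generated free algebra of $\var V$ is finite.

\end{document}
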